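# Blackwell's trapdoor channel has no finite-state solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of the trapdoor channel has been open since 1961. It has been approached from below with finite-state sources, and from above with finite-state test distributions and delayed feedback. We prove that none of these methods can reach it. No hidden Markov input achieves capacity, no irreducible finite-state test distribution gives a tight dual bound, and feedback with any finite delay strictly increases capacity. We also determine the capacity of the biased trapdoor channel exactly on an explicit interval of biases.

## 1. Known and new results

The channel [1] has binary input x_t, output y_t and state s_t (the ball in the box). It is driven by independent fair coins ξ_t:

- if ξ_t = 0, then y_t = x_t and s_t = s_{t−1};
- if ξ_t = 1, then y_t = s_{t−1} and s_t = x_t.

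Let C be its capacity, and let W_x be the output law of the input word x. Let C_D = lim n⁻¹ max I(Xⁿ→Yⁿ) be the capacity when x_t may depend on the outputs up to time t−D [5].

**Previous work** (rates in bits).

- Permuter, Cuff, Van Roy and Weissman [3] proved C₁ = log₂((1+√5)/2).
- Lutz [2] proved C ≤ ½log₂(5/2) < C₁ by inverting the channel matrix.
- Huleihel, Sabag, Permuter, Kashyap and Shamai [4] proved C ≤ log₂(3/2) with a finite-state (Q-graph) test distribution.
- Huleihel, Sabag, Permuter and Kostina [5] proved C₂ = log₂(3/2). Using a longer delay, they obtained C ≤ 0.5765 numerically.
- The best lower bound is 0.572, due to Kobayashi and coauthors (see [4, 5]). These are still the bounds listed in November 2026 [6].

Markov inputs of growing order approach capacity [7]. That no finite order may suffice for a finite-state channel is described in [8] as a "widely held (yet not proven) belief". For factor codes this question is studied in [9].

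Call a process *finite-state* if it is a function of a finite Markov chain.

**Theorem 1.** For the trapdoor channel:

(a) The output of a stationary capacity-achieving input is never finite-state. In particular, no stationary Markov or hidden Markov input achieves C.

(b) If T is the law of a function of an irreducible finite Markov chain, then

$$\liminf_n \tfrac1n\max_{x\in\{0,1\}^n}\mathrm{KL}(W_x\|T)>C.$$

(c) C_D > C for every finite D.

The *biased* trapdoor channel has Pr[ξ_t = 0] = ε. Its feedback capacity is studied in [10]. To my knowledge, its capacity C(ε) without feedback was not known for any 0 < ε < 1. From here on, logarithms are natural.

**Theorem 2.** Let 0 ≤ ε ≤ 1/16 and let H be the binary entropy of ε. Put r = ε/(1−2ε) and b = (1+r)H/2. Then

$$C(\varepsilon)=\log \operatorname{spr}(\mathcal L)-H/2,\qquad (\mathcal Lf)(\psi)=e^{b\psi}f(1-r\psi)+e^{-b\psi}f(-1-r\psi),$$

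where spr is the spectral radius on continuous functions on |ψ| ≤ 1/(1−r).

We do not determine the number C = C(1/2), and we do not quantify the gaps in Theorem 1.

**Plan.** The channel conserves balls. This lets us thin an optimal input to an optimal input in which ones are expensive, and therefore rare (§4). The three-ball output statistics then converge to a fixed function q (§5). We show in §3 that q satisfies no linear recurrence, and deduce Theorem 1 in §6. Theorem 2 is proved independently in §7.

The letter c denotes finite constants that may change from line to line.

## 2. Finitely many ones

The coins define a random permutation of ℤ, taking the entry time of each ball to its exit time. Let W(A|B) be the probability that it maps the finite set B onto A. This is the output law when the input has ones exactly on B. Clearly Σ_B W(A|B) = 1.

For *triples* A = {a₁<a₂<a₃} and B = {b₁<b₂<b₃}, put |A−B| = max_i |a_i−b_i|. Displacements have geometric tails, so

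$$W(B|B)\ge 1/8,\qquad W(A|B)\le 3\cdot2^{-|A-B|}.\tag{1}$$

Up to translation, a triple is described by its gaps (g,d) = (a₂−a₁, a₃−a₂). We write Σ_{[A]} for a sum over translation classes. Put M(g,d) = M_g M_d, where M₁ = 4 and M_g = 1 for g ≥ 2.

The entropy h(B) of W(·|B) equals (log 2)·E#{t : x_t ≠ s_{t−1}}. For a fixed input, y_t and s_t have the same law. Therefore

$$\Pr[y_t\ne y_{t+1}]=\tfrac12\Pr[x_t\ne s_{t-1}]+\tfrac12\Pr[x_{t+1}\ne s_t].$$

Also M(A)/64 = 2^{−k}, where k is the number of symbol changes in the indicator of A. Summing over t gives

$$h(B)=-\sum_A W(A|B)\log(M(A)/64).\tag{2}$$

Listed in order, the three ones leave at times

$$a_1=\min(b_1+G_1,b_2),\quad a_2=\min(\max(b_2,a_1+1)+G_2,\,b_3),\quad a_3=\max(b_3,a_2+1)+G_3,$$

where the G_i are independent and Pr[G_i = k] = 2^{−k−1} for k ≥ 0.

Let p be bounded and translation invariant, and let q = pW, meaning q(A) = Σ_B p(B)W(A|B). Let K and J be the masses of (a₁,b₂,b₃) and (a₁,a₂,b₃), indexed by their gaps. Releasing one ball at a time gives, for g,d ≥ 1,

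$$\begin{aligned}
&2K(g,d)=p(g,d)+K(g+1,d),\\
&2J(1,d)=K(1,d)+K(1,d+1), &&2J(g,d)=K(g,d)+J(g-1,d+1)\quad(g\ge2),\\
&2q(1,1)=J(1,1)+K(1,1), &&2q(g,1)=J(g,1)+J(g-1,1)\quad(g\ge2),\\
&2q(g,d)=J(g,d)+q(g,d-1)\quad(d\ge2).
\end{aligned}\tag{3}$$

In particular, for g,d ≥ 2, the value p(g,d) is a fixed finite linear combination of nearby values of q.

Dually, for bounded invariant ℓ, the function λ(B) = (Wℓ)(B) = Σ_A W(A|B)ℓ(A) is given by the unique bounded solution of

$$\begin{aligned}
&2\rho(g,d)=\ell(g,d)+\rho(g,d+1), &&\kappa(1,0)=\rho(1,1),\\
&2\kappa(g,1)=\rho(g,1)+\rho(g+1,1), &&2\kappa(g,d)=\rho(g,d)+\kappa(g+1,d-1)\quad(d\ge2),\\
&2\lambda(1,d)=\kappa(1,d)+\kappa(1,d-1), &&2\lambda(g,d)=\kappa(g,d)+\lambda(g-1,d)\quad(g\ge2).
\end{aligned}\tag{4}$$

## 3. The three-ball problem

**Proposition 3.** There is a bounded invariant p ≥ 0 such that q = pW is bounded away from 0, and such that ℓ = log(q/M) and λ = Wℓ satisfy

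$$\lambda\ge0,\qquad p\lambda=0.\tag{5}$$

Moreover:

(i) p(4,d) > 0 and p(5,d) > 0 for all large d.

(ii) The sequences q(g,·), g = 1,2,3, are not all eventually constant.

(iii) The sequences q(g,·), g = 1,2,3,4, do not all satisfy linear recurrences with constant coefficients.

**Proof.**

*Step 1: constants.* Put

$$q_1=4e^{-2u},\quad q_2=e^{5u-2v},\quad q_3=e^{5v-2u},\quad q_4=e^{-2v},\quad q_g=1\ (g\ge5),$$

where (u,v) minimizes the strictly convex, coercive function q₁+q₂+q₃+q₄. At (0.122954, 0.053809) the gradient has norm below 10⁻³, and nearby the Hessian has eigenvalues above 17. So this point is within 10⁻⁴ of (u,v).

Put p₁ = 3q₁−2q₂ and p_g = 5q_g−2q_{g−1}−2q_{g+1} for g ≥ 2. The critical point equations say exactly that p₂ = p₃ = 0. Numerically,

$$(q_1,\dots,q_4)\approx(3.128,\,1.661,\,1.023,\,0.898),\qquad (p_1,p_4,p_5)\approx(6.063,\,0.443,\,1.204),$$

and p_g = 1 for g ≥ 6.

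*Step 2: a dual trial solution.* Let λ₂ = u, λ₃ = v, and λ_g = 0 otherwise. Define λ° ≥ 0 by

- λ°(g,d) = λ_g+λ_d for d ≥ 2;
- λ°(2,1) = u−v, and λ°(g,1) = 0 for g ≠ 2.

Solve (4) backwards, taking

$$(\kappa(1,d))_{d\ge0}=(2v-2u,\,2u-2v,\,2v,\,0,\dots),\qquad(\rho(g,1))_{g\ge1}=(u-v)(-2,6,-2,0,\dots).$$

This gives λ° = Wℓ°. The function q° = Me^{ℓ°} equals q_g q_d except in eight cells:

| (g,d) | (1,1) | (1,2) | (1,3) | (2,1) | (2,2) | (3,1) | (3,2) | (4,1) |
|---|---|---|---|---|---|---|---|---|
| ℓ° | −2u−2v | 12v−u | v−4u | 5u−11v | 10u−2v | −4u | 3u+v | 2v−2u |

*Step 3: a primal trial solution.* Let φ(a,b) = a log(a/b) − a + b. It satisfies 0 ≤ φ(a,b) ≤ (a−b)²/(2 min(a,b)). For invariant p ≥ 0 put

$$\mathcal F(p)=\sum_{[A]}\varphi\big((pW)(A),q^\circ(A)\big)+\sum_{[B]}p(B)\lambda^\circ(B).$$

Take p′(g,d) = p_g p_d, except that p′(1,1) = 27 and p′(3,1) = 7. Then p′λ° = 0. The table lists q′ = p′W, computed from (3), with q° in parentheses.

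| g | d=1 | d=2 | d=3 | d=4 | d=5 | bound on Σ_{d≥1} φ |
|---|---|---|---|---|---|---|
| 1 | 11.22 (11.24) | 5.61 (6.75) | 3.15 (2.58) | 2.86 (2.81) | 3.16 (3.13) | 0.19 |
| 2 | 4.47 (4.09) | 2.41 (3.07) | 1.85 (1.70) | 1.81 (1.49) | 1.74 (1.66) | 0.17 |
| 3 | 2.28 (2.45) | 1.46 (1.53) | 1.17 (1.05) | 1.05 (0.92) | 1.06 (1.02) | 0.04 |
| 4 | 2.88 (3.48) | 1.66 (1.49) | 1.06 (0.92) | 0.88 (0.81) | 0.93 (0.90) | 0.10 |
| 5 | 3.11 (3.13) | 1.67 (1.66) | 1.01 (1.02) | 0.87 (0.90) | 0.99 (1) | 0.01 |
| 6 | 3.35 (3.13) | 1.76 (1.66) | 1.07 (1.02) | 0.92 (0.90) | 1.01 (1) | 0.02 |

For d ≥ 6 we have J(g,d) = q_g, so q′−q° halves at each step beyond d = 5. In rows 7–10 the differences are below 0.01, and in later rows they vanish. Hence 𝓕(p′) < 0.6.

*Step 4: the exact solution.* On the set {𝓕 ≤ 0.6}, the function pW is uniformly bounded. By (1), so is p. Compactness, dominated convergence and Fatou's lemma give a minimizer p of 𝓕. Put q = pW.

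Since 𝓕(p) is finite, q−q° → 0 as g+d → ∞. No q(A) is zero, because increasing p(A) would then have derivative −∞. So q is bounded away from 0. The derivative of 𝓕 with respect to p(B) is λ(B), which proves (5).

By (3), p(g,d) → p_g as d → ∞ for each g ≥ 2. This proves (i).

Apply the inequality θa ≤ φ(a,b) + b(e^θ−1) in the cells (3,1) and (1,1). It gives

$$0.6\,q(3,1)-0.3\,q(1,1)\le0.6+2.45(e^{0.6}-1)+11.23(e^{-0.3}-1)<0.\tag{6}$$

*Step 5: proof of (ii).* Put

$$\Delta(d)=4q(2,d)-2q(3,d)-2q(1,d+1)+q(2,d+1).$$

Substituting (3) gives

$$2\Delta(d)=\Delta(d-1)+p(2,d)\qquad(d\ge2),$$

$$\Delta(1)=\tfrac12q(1,1)-q(3,1)+\Big[\tfrac34K(1,2)+\tfrac78K(2,1)-\tfrac18J(1,2)-\tfrac14K(3,1)+\tfrac14J(2,2)\Big].$$

The bracket is nonnegative, because K(3,1) ≤ 2K(2,1), 2J(1,2) = K(1,2)+K(1,3), and J(2,2) ≥ K(1,3)/4. By (6), Δ(1) > 0. Hence Δ(d) > 0 for every d. But Δ(d) → p₂ = 0, so (ii) follows.

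*Step 6: proof of (iii).* For large d, (i) and (5) give λ(4,d) = λ(5,d) = 0, so κ(5,d) = 0. Then (4) gives

$$\kappa(g,d)=\sum_{j=0}^{4-g}2^{-j-1}\rho(g+j,d-j)\qquad(g\le4),$$

$$0=16\lambda(4,d)=8\kappa(4,d)+4\kappa(3,d)+2\kappa(2,d)+\kappa(1,d)+\kappa(1,d-1).$$

Take twice this relation at d and subtract the relation at d+1. This replaces ρ by ℓ. Exponentiating, we find that for large d a finite product

$$\prod_{g\le4}\ \prod_j q(g,d-j)^{n_{g,j}}\tag{7}$$

is a nonzero constant. The n_{g,j} are nonnegative integers, and n_{g,0} > 0 for each g.

Suppose all four sequences are linearly recurrent. Then they are eventually exponential polynomials in d. Restrict d to a residue class, with the modulus chosen so that the resulting bases generate a torsion-free multiplicative group. The exponential polynomials with bases in this group form a Laurent polynomial ring over ℂ[d]. Its only units are the constant multiples of single exponentials, a fact familiar from Ritt's factorization theory.

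By (7), each q(g,·) is such a unit. It converges to q_g ≠ 0, so it is eventually equal to q_g on every residue class. This contradicts (ii). ∎

## 4. Optimality conditions and thinning

### Programs

To treat feedback, fix R ≥ D. A *switch* occupies two slots t and t+1. It sends 10 or 01 according to a prescribed function of y_{t−R},…,y_{t−D}.

A *program* is a word of ordinary bits and switches, in which any two switches are separated by more than R ordinary bits. Programs start from s₀ = 0, with all earlier outputs 0.

Sections 4 and 5 apply both to the class of all programs and to the class of programs without switches. Constants may depend on R.

A program f sends a deterministic number N(f) of ones. Its output law W_f has entropy h(f) = (log 2)·E#{t : x_t ≠ s_{t−1}}.

Programs *forget* their past. Run one program with the same coins from two different histories. The runs merge once a stretch of R+1 ordinary bits begins with a coin equal to 1. So the merging time has a uniform exponential tail.

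For 0 < z ≤ 1 and a random program F of length n with law μ, put

$$\Phi_z(\mu)=I(F;Y)+\mathbb E N(F)\log z,\qquad \Gamma(z)=\limsup_n\tfrac1n\max_\mu\Phi_z(\mu).$$

A stationary process X of ordinary bits, with information rate I(X), is *z-optimal* if

$$I(X)+\Pr[X_0=1]\log z=\Gamma(z).$$

The left side is affine in the law of X and never exceeds Γ(z).

We use a standard averaging fact. Take laws μ_m on {0,1}^m, shift each by a uniform amount, and pass to a weak limit. The limit is stationary, and its objective is at least liminf Φ_z(μ_m)/m. This holds because output entropy is subadditive and the other two terms converge. In particular, a stationary capacity-achieving input exists.

### Two lemmas

**Lemma 4.** Let Y have law Q, and let τ be a position independent of Y. Let Y′ be Y with the bits in τ+V flipped, where V is any random set. Then for any event E of positive probability,

$$\mathbb E\Big[\log\frac{Q(Y')}{Q(Y)}\,\Big|\,E\Big]\le H(V\mid E)+\log\frac1{\Pr E},$$

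where H(V|E) is the entropy of the law π of V conditioned on E.

**Proof.** Summing over the possible values of V gives 𝔼[1_E π(V)Q(Y′)/Q(Y)] ≤ 1. Now apply Jensen's inequality. ∎

**Lemma 5.** Let X be z-optimal and fix k. There are laws μ_n on programs of length n with the following properties. Let F have law μ_n, with output Y of law Q. Measure time from an independent uniform origin τ ∈ (k, n−k].

(a) The law of F on [−k,k] converges to that of X.

(b) Let an event E and a program F′ be determined by (τ,F) and independent randomness. Suppose that on E we have F′ = F outside [−k,k]. Let Y′ be an output of F′, coupled with Y in any way. Then, uniformly in E and F′,

$$\mathbb E[\log\Lambda\mid E]\ge\mathbb E[h(F)-h(F')\mid E]-o(1),\qquad \Lambda:=z^{N(F)-N(F')}\frac{Q(Y')}{Q(Y)}.\tag{8}$$

**Proof.** Let \(\bar\mu\) be the law of F on [−k,k], and let P_k be that of X. Choose μ_n to maximize

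$$\Phi_z(\mu)-n\|\bar\mu-P_k\|_2^2.$$

The law of X₁ⁿ has no penalty and is within o(n) of max Φ_z. This proves (a).

Now move mass from a program f in the support of μ_n to a program f′ that differs from it within 2k+1 consecutive slots. The derivative of the penalty is \(O(k\|\bar\mu_n-P_k\|_2)=o(1)\). Hence

$$\mathrm{KL}(W_{f'}\|Q)+N(f')\log z\le \mathrm{KL}(W_f\|Q)+N(f)\log z+o(1).$$

Averaging over E gives (8). ∎

### Ones are rare

If X is z-optimal with output Y, and |B| ≤ 4, then

$$\Pr[X=1\text{ on }B]\le cz^{|B|},\qquad \Pr[Y=1\text{ on }B]\le cz^{|B|},\tag{9}$$

with c independent of z and B.

To see this, let E be the event that F has ordinary ones on B. Replace them by zeros, keeping the same coins. By forgetting, H(V|E) ≤ c and |h(F)−h(F′)| ≤ c. Lemmas 4 and 5 give

$$|B|\log(1/z)\le c+\log(1/\Pr E)+o(1),$$

which proves the first bound. The second follows from

$$\Pr[Y=1\text{ on }A]=\sum_BW(A|B)\Pr[X=1\text{ on }B].\tag{10}$$

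### Thinning

**Lemma 6.** If X is 1-optimal, then for every z ∈ (0,1) there is a z-optimal process X^z. Suppose the output law Q of X satisfies

$$\sum_{i=0}^{j}c_i\,Q(w\,0^i\,1\,0^{j-i}\,w')=0\quad\text{for all words }w,w'.\tag{11}$$

Then the output law of X^z satisfies the same identity.

**Proof.** Let P^{(m)} be the law of X₁^m reweighted by z^{N(X₁^m)}. We first show that every law ν on programs of length m satisfies

$$\Phi_z(\nu)\le\Phi_z(P^{(m)})+O(1),\tag{12}$$

where the constant depends only on z and R.

Apply Lemma 5 to X, with parameter 1 and k = m+R+1. Let E be the event that F is ordinary on [−k,k] and that an independent uniform variable is below z^{N(F₁^m)}. As n → ∞, the law of F₁^m given E tends to P^{(m)}. Conservation of balls gives

$$\Pr[E\mid\tau,Y]\le z^{N(Y_1^m)-1},\qquad \mathbb E\, z^{N(Y_1^m)}\le z^{-1}\Pr E+o(1).\tag{13}$$

Form F′ by replacing F₁^m with an independent sample from ν. Run F′ with fresh coins on [1,m] and the old coins elsewhere.

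Let U be the output of the sample alone, run from the standard initial condition with the fresh coins. Then U is independent of (τ,Y,E). Let Q_ν be its law, and let Q_E be the law of Y₁^m given E.

The output Y′ is obtained from Y by substituting U on [1,m] and then flipping a set V. By forgetting, the law π of V given E has entropy O(1). Put G(y) = Q(y)z^{N(y₁^m)} and

$$Z=\pi(V)\,\frac{G(Y')\,Q_E(Y_1^m)}{G(Y)\,Q_\nu(U)}.$$

Sum over the values of Y, U and V, and use (13). This gives

$$\mathbb E[1_EZ]\le z^{-1}\,\mathbb E_\tau\sum_{y'}G(y')\le z^{-2}\Pr E+o(1).$$

By Jensen's inequality,

$$\mathbb E\Big[\log\frac{Q(Y')}{Q(Y)}\Big|E\Big]\le H(Q_E)-H(Q_\nu)+\mathbb E\big[N(Y_1^m)-N(Y_1'^{\,m})\big|E\big]\log z+O(1).$$

By (8) and forgetting, the left side is at least 𝔼_{P^{(m)}}h − 𝔼_ν h − O(1). Changing an initial condition alters entropies and ball counts by O(1). This proves (12).

By (12) and the averaging fact, a suitable limit \(\hat P\) of the randomly shifted P^{(m)} is z-optimal.

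Now reweight the stationary system instead by

$$z^{N(Y_1^m)}=z^{N(X_1^m)}z^{S_0-S_m}.$$

Shift randomly and take a limit along a further subsequence. Coins far from both ends are asymptotically independent of (X,S₀,S_m). So the limit is again the trapdoor channel driven by a stationary input, which we call X^z.

The law of X^z is at most \(z^{-2}\hat P\). So \(\hat P\) is a mixture of this law and another stationary law. Since the objective is affine, X^z is z-optimal.

Finally, all words in (11) have the same length and the same number of ones. So (11) survives reweighting by z^{N(Y₁^m)}, marginalization, averaging and limits. ∎

## 5. The dilute limit

Let p, q, λ be as in Proposition 3, and let ρ be given by (4).

**Proposition 7.** Suppose a z-optimal X^z, with output Y^z, exists for every z ∈ (0,1).

(a) Along some sequence z → 0, we have (4/z)³ Pr[Y^z = 1 on A] → q(A) for every triple A.

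(b) If switches are allowed, then ρ(g,t) = ρ(g,t+1) whenever g ≤ 3, max(D,2) ≤ t ≤ R−4, and both p(4,t) and p(4,t+1) are positive.

**Proof.** Put ζ = (z/4)³ and m = ⌈(log z)²⌉. For each z apply Lemma 5 with k = 3m. Take n so large that k/n and the errors in the lemma are below z⁴.

*Step 1: limit measures.* For a word y and a triple A, let y^A and y_A be y with its bits on A set to 1 and to 0, respectively. Define

$$\sigma_A(y)=\log\frac{Q(y^A)}{\zeta\,q(A)\,Q(y_A)}\in[-\infty,\infty],$$

with value 0 if both probabilities vanish. We will show that σ_A → 0.

Let E_B be the event that F equals the indicator of B on [−2m,2m]. By (9), Pr E_∅ → 1. For a triple B, the probability Pr E_B differs from Pr[X^z = 1 on B] by O(mz⁴) = o(ζ).

Pass to a subsequence along which the following limits exist, the measures converging weakly on [−∞,∞]:

- ζ⁻¹ Pr E_B tends to \(\bar p(B)\le c\).
- The law of σ_A(Y) tends to α_A.
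- ζ⁻¹ times its law restricted to {Y = 1 on A} tends to β_A.
- ζ⁻¹ times its law restricted to E_B ∩ {Y = 1 on A} tends to β_{B,A}.

These limits are translation invariant. The mass of β_{B,A} is \(\bar p(B)W(A|B)\). The events E_B are disjoint, so comparing total masses by (9) and (10) gives β_A = Σ_B β_{B,A}.

The definition of σ_A gives

$$\beta_A=q(A)e^{\sigma}\alpha_A\ \text{ on }\mathbb R,\qquad \beta_A\{-\infty\}=\alpha_A\{+\infty\}=0.\tag{14}$$

*Step 2: passing to the limit in (8).* Condition on E_B, where B = ∅ or \(\bar p(B)>0\). Replace B by a fixed pattern B′, keeping the same coins. The pattern B′ is empty, a triple, or a triple whose last one is sent by a switch. By forgetting, h(F)−h(F′) tends to h(B)−h(B′), the difference of the entropies in an all-zero background.

Outside an event of conditional probability O(2^{−m}), both boxes hold 0 at times −m−1 and m. On the exceptional event the flipped set has entropy O(m). By Lemma 4, that event contributes at most o(1) to 𝔼[log Λ | E_B].

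Off the exceptional event, Y and Y′ agree outside [−m,m]. Inside, they are the indicators of sets A and A′. The probability of a given pair (A,A′) tends to, and is at most, its value ω(A,A′) in an all-zero background. Exponential tails give Σ√ω < ∞.

For a fixed pair, the map Y ↦ Y′ is injective. So by (9),

$$\mathbb E[\Lambda\,1_{(A,A')}\mid E_B]\le z^{|B|-|A'|}\,\frac{\Pr[Y=1\text{ on }A']}{\Pr E_B}\le c,$$

where c may depend on B. Thus log⁺Λ is uniformly integrable on each pair. By Cauchy–Schwarz, the pair contributes at most c√ω(A,A′). We may therefore take upper limits in (8) term by term.

Write \(\sigma^\wedge=\min(\sigma,1)\) and \(\sigma^\vee=\max(\sigma,-1)\).

When a triple B is inserted into E_∅ and has output A, we have log Λ = σ_A(Y) + log(q(A)/64). Here A is determined by coins that do not affect Y. Using (2), we get

$$\sum_AW(A|B)\int\sigma^\vee d\alpha_A\ge-\lambda(B).\tag{15}$$

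When a triple B with output A is deleted, we have log Λ = −σ_A(Y) − log(q(A)/64). This gives

$$\sum_A\int\sigma^\wedge d\beta_{B,A}\le-\bar p(B)\lambda(B).\tag{16}$$

Inequality (16) is trivial if \(\bar p(B)=0\).

*Step 3: uniqueness.* Put

$$\theta(B,A)=\int\sigma^\wedge d\beta_{B,A}-p(B)W(A|B)\int\sigma^\vee d\alpha_A.$$

By (5), (15) and (16), Σ_A θ(B,A) ≤ 0 for every B. On the other hand, (14) gives

$$e(A):=\sum_B\theta(B,A)=\beta_A\{+\infty\}+q(A)\int\big(e^\sigma\sigma^\wedge-\sigma^\vee\big)\,d\alpha_A.$$

Checking the ranges σ < −1, |σ| ≤ 1 and σ > 1 shows that

$$e^\sigma(\sigma^\wedge)^2+(\sigma^\vee)^2\le c\,\big(e^\sigma\sigma^\wedge-\sigma^\vee\big).$$

Hence 0 ≤ e(A) ≤ c. By Cauchy–Schwarz,

$$|\theta(B,A)|\le c\sqrt{W(A|B)\,e(A)}.\tag{17}$$

Translation classes of triples form a two-dimensional set, so we can use the classical logarithmic cutoff. Put

$$\eta(A)=\Big(1-\frac{\log\operatorname{diam}A}{\log L}\Big)^+,\qquad \gamma(A)=\frac1{\operatorname{diam}A\cdot\log L}.$$

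Then |η(A)−η(B)| ≤ c(1+|A−B|)²γ(A). The sum of γ² over classes of diameter at most 2L is O(1/log L).

Multiply Σ_A θ(B,A) ≤ 0 by η(B)² and sum over classes. By (1) and (17),

$$\begin{aligned}S:=\sum_{[A]}\eta(A)^2e(A)&\le\sum_{[A]}\sum_B|\eta(A)^2-\eta(B)^2|\,|\theta(B,A)|\\
&\le c\sum_{\operatorname{diam}A\le2L}\Big(\eta(A)\sqrt{e(A)}\,\gamma(A)+\gamma(A)^2\Big)+o(1)\\
&\le c\sqrt{S/\log L}+o(1).\end{aligned}$$

Classes with diam A > 2L contribute o(1), because for them η(B) ≠ 0 forces |A−B| ≥ (diam A)/4.

Letting L → ∞ gives e ≡ 0. So α_A = δ₀ and β_A = q(A)δ₀, which proves (a). It also follows that \(\bar pW=q\). By (3), \(\bar p(g,d)=p(g,d)\) for g,d ≥ 2.

*Step 4: proof of (b).* Take B = {−4,0,t}, so that \(\bar p(B)>0\). Let B′ send its last one through a switch in slots t and t+1. The switch sends 01 if the outputs in [−4,0] have ones exactly at −g and 0. Otherwise it sends 10.

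The triggering event has positive probability, and on it the box holds 0 after time 0. The switch then delays the last output one by exactly one slot in law. In particular h(B′) = h(B).

Let Y° be Y with the window [−m,m] set to zero. On the pair (A,A′),

$$\log\Lambda=\log\frac{q(A')}{q(A)}+\sigma_{A'}(Y^\circ)-\sigma_A(Y^\circ).$$

The last term tends to 0 in probability, because β_A is concentrated at 0. On {|σ_A| ≤ 1}, the conditional law of (τ,Y°) is at most c times the law of (τ,Y). Since α_{A′} = δ₀, the middle term also tends to 0.

Step 2 now gives Σ ω(A,A′) log(q(A′)/q(A)) ≥ 0. Since ρ(g,t) = Σ_{k≥0} 2^{−k−1}ℓ(g,t+k), this says that ρ(g,t+1) ≥ ρ(g,t).

For the opposite inequality, start from B = {−4,0,t+1} and use the opposite switch. ∎

## 6. Proof of Theorem 1

Let X be a stationary capacity-achieving input, with output law Q.

**(a)** Use programs without switches, so that X is 1-optimal. If Q is finite-state, then Q(w) = πT_{w₁}⋯T_{w_n}𝟏 for some row vector π and s×s matrices T₀, T₁.

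Put j = s². The j+1 matrices T₀^i T₁ T₀^{j−i} are linearly dependent. So (11) holds with coefficients that are not all zero. By Lemma 6, it holds for every Y^z.

Take w = 1 0^{g−1} 1 0^{d−1} and w′ empty. Divide by (z/4)³ and let z → 0. By (9) and Proposition 7(a),

$$\sum_i c_i\,q(g,d+i)=0\qquad\text{for all }g,d\ge1.$$

This contradicts Proposition 3(iii). A finite-state input has a finite-state output, so the last assertion of (a) follows.

**(b)** The law T is at most a constant times its stationary version, so we may assume T is stationary. It is then ergodic, and T(ww′) ≤ cT(w)T(w′) for all words w, w′.

Let Q_n be the output law of X₁ⁿ from a fixed initial state. Then

$$\max_x\mathrm{KL}(W_x\|T)\ge I(X^n;Y^n)+\mathrm{KL}(Q_n\|T).$$

If (b) fails, then liminf KL(Q_n‖T)/n = 0. Split the output into blocks of length j, and use subadditivity of entropy together with the inequality for T. This shows that the j-block marginals of Q and T have divergence at most log c, for every j.

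Hence Q is absolutely continuous with respect to T. Since Q is stationary and T is ergodic, Q = T. This contradicts (a).

**(c)** Suppose C_D = C. A random program is a delay-D feedback strategy with I(F;Y) = I(Xⁿ→Yⁿ). So X is 1-optimal among programs with switches, for every R ≥ D.

Apply Lemma 6, Proposition 7(b) and Proposition 3(i), with R arbitrarily large. They show that ρ(g,·) is eventually constant for g = 1,2,3. Then so is ℓ(g,d) = 2ρ(g,d) − ρ(g,d+1). This contradicts Proposition 3(ii). ∎

## 7. Proof of Theorem 2

We use Muroga's matrix-inversion method [11], as Lutz did. The main task is to show that the resulting input is a probability distribution. A similar positivity question arises for POST channels in [12].

Use the symbols ±1. Regard x = (s₀,x₁,…,x_n) as the input and w = (w₀,…,w_n) = (y₁,…,y_n,s_n) as the output. This changes the maximal mutual information by O(1).

The channel matrix is then W = G₁⋯G_n, where

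$$G_t=(1-\varepsilon)I+\varepsilon\Pi_t,\qquad G_t^{-1}=(1+r)I-r\Pi_t,$$

and Π_t exchanges coordinates t−1 and t. The vector of conditional output entropies is

$$h=H\sum_tG_1\cdots G_{t-1}\,\tfrac12(1-w_{t-1}w_t).$$

The matrix G_t fixes w_{t−1}w_t. For j > t, applying G_j⁻¹ replaces w_{j−1} by (1+r)w_{j−1} − rw_j. Put ψ_{−1} = 0 and ψ_j = w_j − rψ_{j−1}. Then

$$-W^{-1}h=\mathcal E-\frac{nH}2,\qquad \mathcal E(w)=b\sum_{j=1}^{n-1}\psi_{j-1}w_j+\frac H2\,\psi_{n-1}w_n.$$

This is the energy of a Kac–Baker spin chain [13]. Let Z_n = Σ_w e^{𝓔(w)} and Q = e^𝓔/Z_n. For every x,

$$\mathrm{KL}(W_x\|Q)=\log Z_n-nH/2.$$

So this number is the block capacity, provided that P = QW⁻¹ ≥ 0.

Changing the initial value of ψ changes the energy by a bounded amount. Hence Z_n is within a constant factor of ‖𝓛^{n+1}1‖_∞, and n⁻¹ log Z_n → log spr(𝓛). It remains to prove that P ≥ 0.

The G_t are symmetric, so Z_n P(x) = (G₁⁻¹⋯G_n⁻¹e^𝓔)(x). This is the expectation of e^𝓔 for a channel with signed weights: 1+r for no exchange and −r for an exchange.

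Fix x. Suppose that after step j coordinate j holds s, and that ψ_{j−1} = ψ. Write e^{bψs}U_j(s,ψ) for the signed expectation of the exponential of the terms of 𝓔 with index at least j. Then Z_n P(x) = U₀(s₀,0).

We prove by downward induction on j that, for |ψ| ≤ 1/(1−r),

$$U_j>0,\qquad|\partial_\psi\log U_j|\le0.09,\qquad\Big|\log\frac{U_j(-,\psi)}{U_j(+,\psi)}\Big|\le0.6.\tag{18}$$

Since ε ≤ 1/16, we have r ≤ 1/14 and b ≤ 0.1253. The function U_n = e^{−rHψs/2} satisfies (18).

For the inductive step, assume x_{j+1} = +1; the other case is symmetric. Then

$$\begin{aligned}U_j(+,\psi)&=e^{b(1-r\psi)}\,U_{j+1}(+,1-r\psi),\\
U_j(-,\psi)&=(1+r)(1-\vartheta)\,e^{-b(1+r\psi)}\,U_{j+1}(+,-1-r\psi),\end{aligned}$$

where

$$\vartheta=\frac r{1+r}\,e^{2b(1+r)\psi}\,\frac{U_{j+1}(-,1-r\psi)}{U_{j+1}(+,-1-r\psi)}.$$

By the inductive hypothesis,

$$0\le\vartheta\le\frac r{1+r}\,e^{0.29+0.6+0.18}\le\frac{3r}{1+r}\le\frac15.$$

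So U_j > 0, and 6/7 ≤ (1+r)(1−ϑ) ≤ 15/14. The logarithmic ratio in (18) is at most

$$2b+0.18+\log(7/6)<0.6.$$

The logarithmic derivative is at most

$$r(b+0.09)+\tfrac14\big(2b(1+r)+0.18r\big)<0.09.$$

This proves (18). Hence P > 0, and Theorem 2 follows. ∎

## References

1. D. Blackwell, "Information theory," in *Modern Mathematics for the Engineer*, McGraw-Hill, 1961.
2. T. Lutz, "Various views on the trapdoor channel and an upper bound on its capacity," arXiv:1401.4575.
3. H. Permuter, P. Cuff, B. Van Roy, T. Weissman, "Capacity of the trapdoor channel with feedback," *IEEE Trans. Inf. Theory* 54 (2008).
4. B. Huleihel, O. Sabag, H. Permuter, N. Kashyap, S. Shamai, "Computable upper bounds on the capacity of finite-state channels," *IEEE Trans. Inf. Theory* 67 (2021).
5. B. Huleihel, O. Sabag, H. Permuter, V. Kostina, "Capacity of finite-state channels with delayed feedback," arXiv:2303.18008.
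6. J. Chen, Y. Sakai, "The asymptotic capacity of the grabbag channel with and without feedback," arXiv:2611.24700.
7. J. Chen, P. Siegel, "Markov processes asymptotically achieve the capacity of finite-state intersymbol interference channels," *IEEE Trans. Inf. Theory* 54 (2008).
8. C. Wu, G. Han, V. Anantharam, B. Marcus, "A deterministic algorithm for the capacity of finite-state channels," arXiv:1901.02678.
9. G. Han, B. Marcus, C. Wu, "Markov capacity for factor codes with an unambiguous symbol," arXiv:2210.12251.
10. O. Sabag, B. Huleihel, H. Permuter, "Graph-based encoders and their performance for finite-state channels with feedback," arXiv:1907.08063.
11. S. Muroga, "On the capacity of a discrete channel I," *J. Phys. Soc. Japan* 8 (1953).
12. X. Zhang, J. Chen, G. Wang, "Feedback does not increase the capacity of approximately memoryless surjective POST channels," arXiv:2603.08886.
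13. M. Kac, *Phys. Fluids* 2 (1959); G. A. Baker, *Phys. Rev.* 122 (1961).
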